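\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BR}{\operatorname{BRic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Graphical mean curvature flow under a bi-Ricci bound]{Graphical mean curvature flow under a bi-Ricci bound: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assimos, Savas-Halilaj and Smoczyk on the mean curvature flow of strictly area decreasing maps into a surface. The first order estimates come from a single equation, that of the normal bivector of the graph, paired with a quadratic form that has one positive direction. The proof quotes no Bernstein theorem, no local regularity theorem and no {\L}ojasiewicz--Simon inequality. It also shows that real analyticity is not needed for the convergence of the whole flow.
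\end{abstract}
\maketitle

\section{Introduction and summary}

A smooth map $f:M\to N$ of Riemannian manifolds determines a submanifold of the product, its \emph{graph}
$$\varGamma_f=\{(x,f(x)):x\in M\}\subset M\times N.$$
Moving $\varGamma_f$ by mean curvature is a way to search for a preferred map homotopic to $f$. If the submanifolds remain graphs, exist forever and converge, then the limit is the graph of a \emph{minimal map}.

This approach goes back to Ecker and Huisken \cite{EH} for hypersurfaces and to Wang \cite{W2} in arbitrary codimension. A natural class of initial data consists of the \emph{strictly area decreasing} maps, for which $|df(v)\wedge df(w)|<1$ whenever $v,w$ are orthonormal. Wang \cite{W4} and Tsui and Wang \cite{TW} treated such maps between spaces of constant curvature, and Savas-Halilaj and Smoczyk \cite{SS} relaxed the curvature assumptions. Assimos, Savas-Halilaj and Smoczyk \cite{ASS} went further when $N$ is a complete surface of \emph{bounded geometry}, meaning that its injectivity radius is positive and its curvature is bounded together with each covariant derivative. Their hypotheses involve the bi-Ricci curvature of Shen and Ye \cite{SY}.

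\begin{definition}
Write $\sigma_M,\sigma_N$ for the sectional curvatures. For orthonormal $v,w\in TM$ put
$$\BR_M(v,w)=\Ric_M(v,v)+\Ric_M(w,w)-\sigma_M(v\wedge w).$$
The three curvature conditions are
$$\text{(A)}\ \ \BR_M\ge{\sup}_N\sigma_N,\qquad \text{(B)}\ \ \Ric_M\ge0,\qquad \text{(C)}\ \ \Ric_M\ge{\sup}_N\sigma_N.$$
\end{definition}

The main theorem of \cite{ASS} gives long-time existence under (A) and describes the limit under (A), (B) and (C). We prove all of it, and simplify each of the three main steps.

\smallskip
\emph{The first order estimate.} In \cite{ASS} the key differential inequality is extracted from the evolution of a symmetric $2$-tensor by a long rearrangement of terms; see also Tsai, Tsui and Wang \cite{TTW}. We observe that $f$ is strictly area decreasing exactly when the normal bivector of its graph is timelike for a parallel quadratic form with one positive direction. The inequality then follows from the reverse Cauchy--Schwarz inequality, with no rearrangement of the second fundamental form. The closest earlier idea is Wang's use of parallel forms in \cite{W4}, and the equation for the bivector is a version of his equation for the Gauss map \cite{W3}.

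\smallskip
\emph{Regularity.} The argument in \cite{ASS} combines a mean curvature estimate, Cheeger--Gromov limits and the Bernstein theorem of Assimos and Jost \cite{AJ}. The other established route is that of Wang \cite{W2}, formulated as a continuation criterion by Lee, Tam and Wan \cite{LTW}. It embeds the ambient space isometrically, controls the resulting errors in Huisken's monotonicity formula, and appeals to White's regularity theorem \cite{Wh}. That criterion concerns compact targets, finite times and uniformly area decreasing maps, which is less than is needed here. We rescale the map in coordinates first, and use the monotonicity formula only in euclidean space, where it is exact. One short Liouville lemma then gives all higher derivative bounds, for finite and infinite times alike, without any estimate of the mean curvature. Its proof joins three known ideas: Wang's Gaussian integral of $|A|^2$ \cite{W2}, the equality case of monotonicity as used by White \cite{Wh}, and the fact that the logarithm of the volume element remains a strict subsolution slightly beyond the area decreasing range, for which see Ding, Jost and Xin \cite{DJX}.

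\smallskip
\emph{Convergence.} For non-constant limits, \cite{ASS} obtains convergence of the whole flow from Simon's theorem \cite{Si} and assumes analytic metrics. We note that such a limit forces $\sigma_N\le0$. The squared distance to the limit map is then convex, and the maximum principle suffices. This use of convexity is due to Hartman \cite{Ha} for harmonic maps and to Wang \cite{W1,W4} for the mean curvature flow in non-positively curved products.

\smallskip
The mean curvature bound is itself one of the assertions of the theorem, and for it we follow \cite{ASS}. The barriers giving $C^0$-bounds and the description of the totally geodesic limits also follow that paper. The analytic results that we quote are short-time existence, the maximum principle, linear Schauder estimates, the evolution equation of $|H|^2$ and Huisken's identity. The theorems are stated in Section \ref{results} and proved in Section \ref{proofs}.

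\section{Long-time existence and convergence}\label{results}

Manifolds are connected and have no boundary. We write $\lambda\ge\mu\ge0$ for the two largest singular values of $df$, so that $f$ is strictly area decreasing if and only if $\lambda\mu<1$. A family $\{f_t\}$ is \emph{bounded in $C^k$}, $k\ge1$, if its covariant derivatives of orders $1,\dots,k$ are bounded independently of $t$. It is \emph{bounded in $C^0$} if all the images lie in one compact set.

\begin{mythm}\label{main}
Let $M$ be a compact Riemannian manifold of dimension $m>1$, let $N$ be a complete surface of bounded geometry, and assume \textnormal{(A)}. For every smooth strictly area decreasing map $f_0:M\to N$ the following hold.
\begin{enumerate}[\normalfont(a)]
\item The mean curvature flow of $\varGamma_{f_0}$ exists for all $t\ge0$ and consists of graphs of strictly area decreasing maps $f_t$.
\item Under \textnormal{(B)}, the family $\{f_t\}$ is bounded in $C^1$ and $\sup_{M\times[0,\infty)}\lambda\mu<1$.
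\item Under \textnormal{(C)}, the mean curvature is bounded uniformly in time. With or without \textnormal{(C)}, if $\{f_t\}$ is bounded in $C^1$, then it is bounded in $C^k$ for every $k\ge1$.
\item Assume both \textnormal{(B)} and \textnormal{(C)}.
\begin{enumerate}[\normalfont(1)]
\item The family $\{f_t\}$ is bounded in $C^k$ for every $k\ge1$.
\item It is bounded in $C^0$ in each of these cases:
\begin{enumerate}[\normalfont(i)]
\item $\Ric_M>0$;
\item $N$ is compact;
\item $\sigma_N\le0$ and $N$ is simply connected;
\item $\sigma_N\le0$ and $N$ has a non-empty bounded subset $\mathscr C$ that is totally convex, i.e.\ contains every geodesic segment whose endpoints it contains;
\item for some smooth $\psi:N\to\R$ and $c\in\R$, the set $\{\psi<c\}$ is relatively compact and contains $f_0(M)$, and $\psi$ is convex on it.
\end{enumerate}
\item If $\{f_t\}$ is bounded in $C^0$, then $f_t$ converges smoothly, as $t\to\infty$, to one of the minimal maps in Theorem \ref{minimal}. The limit is constant if $\Ric_M>0$ at some point.
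\end{enumerate}
\end{enumerate}
\end{mythm}

\begin{remark}
This is \cite[Theorem A]{ASS} with two improvements. The second assertion of (c) is stated there under (C). Part (d)(3) there asserts convergence along a sequence of times, and convergence of the whole flow if a limit is constant, if $\Ric_M>0$ somewhere, or if the metrics are analytic. All four statements are contained in (d)(3) above.

In (iv), the boundedness of $\mathscr C$ is implicit in \cite{ASS}, where it is used in the proof and compactness is specified in Remark 5.2. It cannot be omitted, since $\mathscr C=N$ is always totally convex and the flow in \cite[Remark 2.2]{ASS} leaves every compact set.
\end{remark}

The possible limits are described by the next result, which is \cite[Theorem F]{ASS}. We state the rank one case in terms of a parametrized geodesic, because the image may cross itself.

\begin{mythm}\label{minimal}
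Let $M$ be compact of dimension $m>1$, let $N$ be a complete surface, and assume \textnormal{(A)} and \textnormal{(B)}. Then every strictly area decreasing minimal map $f:M\to N$ is totally geodesic and has constant singular values. If $f$ is not constant, one of the following occurs.
\begin{enumerate}[\normalfont(a)]
\item The rank is one, and $f=\gamma\circ\pi$, where $\pi:M\to\R/\ell\mathbb Z$ is a Riemannian submersion and $\gamma$ is a closed geodesic of speed $\lambda$.
\item The rank is two, $N$ is a flat torus or a flat Klein bottle, and $\pi:=f$ is a surjective submersion. If $\lambda=\mu$, it is a Riemannian submersion onto $(N,\lambda^{-2}g_N)$.
\end{enumerate}
In both cases the fibres of $\pi$ are compact, totally geodesic, mutually isometric and of non-negative Ricci curvature. Their orthogonal complements integrate to complete, flat, totally geodesic leaves, and $M$ is locally the Riemannian product of a leaf and a fibre. Moreover, $\Ric_M$ has a non-trivial kernel at every point, and $\chi(M)=0$.
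\end{mythm}

\section{Geometry of graphs}

\subsection{Fundamental forms and the flow}
We write $D$ for the Levi-Civita connections of $M$, $N$ and $M\times N$ and for their pull-backs. Thus $D^2f=Ddf$ is the Hessian of $f$ with respect to $g_M$ and $g_N$. The symbols $\nabla$ and $\Delta$ refer to the induced metric $g=g_M+f^*g_N$ of the graph, and $\top$, $\perp$ denote tangential and normal parts. The second fundamental form and the mean curvature vector are
\begin{equation}\label{AH}
A=(0,D^2f)^\perp,\qquad H=(0,\tr_gD^2f)^\perp .
\end{equation}
The map $Y\mapsto(0,Y)^\perp$ is injective. Hence a family of graphs has normal velocity $H$ exactly when
\begin{equation}\label{mcf}
\partial_tf=\tr_gD^2f.\tag{MCF}
\end{equation}
This system is strictly parabolic. For compact $M$ it has a unique smooth solution with initial value $f_0$ on a maximal interval $[0,T)$. After a time-dependent reparametrization, the graphs are given by immersions $F_t$ with $dF/dt=H$. The operator
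$$\Box=\frac d{dt}-\Delta$$
always refers to this parametrization. On tensors of $M\times N$ along $F$ it is formed with the connection $D$.

\subsection{Singular values and the normal bivector}
At a given point choose orthonormal bases $\alpha_1,\dots,\alpha_m$ of $TM$ and $\beta_1,\beta_2$ of $TN$ with $df(\alpha_1)=\lambda\beta_1$, $df(\alpha_2)=\mu\beta_2$ and $df(\alpha_k)=0$ for $k\ge3$. Let $s_1,c_1$ be the sine and cosine of $\arctan\lambda$, and $s_2,c_2$ those of $\arctan\mu$. Then
\begin{gather*}
e_1=c_1\alpha_1+s_1\beta_1,\qquad e_2=c_2\alpha_2+s_2\beta_2,\qquad e_k=\alpha_k\quad(k\ge3),\\
\xi=-s_1\alpha_1+c_1\beta_1,\qquad \eta=-s_2\alpha_2+c_2\beta_2
\end{gather*}
are orthonormal bases of the tangent and normal spaces of the graph. For a normal vector $\nu$, the shape operator $A^\nu$ has entries $A^\nu_{ij}=\langle A(e_i,e_j),\nu\rangle$. By \eqref{AH},
\begin{equation}\label{compare}
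c_1^3|D^2f|\le|A|\le|D^2f|.
\end{equation}

The \emph{normal bivector} $\tau=\xi\wedge\eta$ is, up to sign, independent of the orthonormal normal frame. For $\zeta\in\Lambda^2T(M\times N)$, let $\zeta_M$ and $\zeta_N$ be its components in $\Lambda^2TM$ and $\Lambda^2TN$. Define the parallel symmetric form
$$q(\zeta,\zeta')=\langle\zeta_N,\zeta'_N\rangle-\langle\zeta_M,\zeta'_M\rangle.$$
Since $\Lambda^2TN$ is a line, $q$ is positive definite on no plane. This gives the reverse Cauchy--Schwarz inequality
\begin{equation}\label{rcs}
q(\tau,\zeta)^2\ge q(\tau,\tau)\,q(\zeta,\zeta)\qquad\text{for all $\zeta$, if } q(\tau,\tau)>0.
\end{equation}
The functional $q(\tau,\cdot)$ is the inner product with $c_1c_2\,\beta_1\wedge\beta_2-s_1s_2\,\alpha_1\wedge\alpha_2$. Therefore
\begin{equation}\label{table}
q(\tau,e_i\wedge e_j)=0,\qquad q(\tau,e_i\wedge\eta)=s_1c_1\delta_{i1},\qquad q(\tau,\xi\wedge e_i)=s_2c_2\delta_{i2},
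\end{equation}
and
$$q(\tau,\tau)=c_1^2c_2^2-s_1^2s_2^2=1-s_1^2-s_2^2=\frac{1-\lambda^2\mu^2}{(1+\lambda^2)(1+\mu^2)}.$$
So $f$ is strictly area decreasing if and only if $q(\tau,\tau)>0$. In that case
$$u=\sqrt{q(\tau,\tau)}\in(0,1]$$
is a smooth function; $2u^2$ is the function $\mathrm p$ of \cite{ASS}. It satisfies
\begin{equation}\label{control}
\lambda^2\mu^2\le1-u^2,\qquad 1+|df|^2\le u^{-2}.
\end{equation}

\subsection{Curvature terms}
Let $R$ be the curvature tensor of $M\times N$, with the sign for which $\langle R(v,w)w,v\rangle$ is the sectional curvature of an orthonormal pair. The operator $\cR Z=\sum_kR(Z,e_k)e_k$ is symmetric and preserves $TM$ and $TN$. From now on, $\sigma_M$ stands for $\sigma_M(\alpha_1\wedge\alpha_2)$. For $X=X_1\alpha_1+X_2\alpha_2$ and $Y=Y_1\beta_1+Y_2\beta_2$, inserting the $e_k$ gives
\begin{equation}\label{curv}
\begin{split}
\langle\cR X,X\rangle&=\Ric_M(X,X)-\sigma_M\,(s_2^2X_1^2+s_1^2X_2^2),\\
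\langle\cR Y,Y\rangle&=\sigma_N\,(s_2^2Y_1^2+s_1^2Y_2^2).
\end{split}
\end{equation}
We abbreviate
$$R_i=\Ric_M(\alpha_i,\alpha_i),\qquad\sigma=\sigma_M+\sigma_N,\qquad \cB=R_1+R_2-\sigma .$$
Then $\cB=\BR_M(\alpha_1,\alpha_2)-\sigma_N$, so (A) implies $\cB\ge0$. Finally, put
\begin{equation}\label{Q}
\cQ=s_1^2R_1+s_2^2R_2-s_1^2s_2^2\sigma=s_1^2c_2^2R_1+s_2^2c_1^2R_2+s_1^2s_2^2\cB.
\end{equation}

\section{Estimates along the flow}

\subsection{First order estimates}

\begin{lemma}
Along the flow, the normal bivector satisfies
\begin{align}
D_{e_k}\tau&=-A^\xi e_k\wedge\eta-\xi\wedge A^\eta e_k,\label{dtau}\\
\Box\tau&=|A|^2\tau-2\sum_kA^\xi e_k\wedge A^\eta e_k-(\cR\xi)^\top\wedge\eta-\xi\wedge(\cR\eta)^\top.\label{boxtau}
\end{align}
\end{lemma}

\begin{proof}
Extend $\xi,\eta$ to an orthonormal normal frame near the given point of space-time. After rotating it by a suitable function, we may assume that its connection form and the spatial divergence of that form vanish at the point. There, for $\nu\in\{\xi,\eta\}$,
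\begin{gather*}
D_{e_k}\nu=-A^\nu e_k,\qquad D_t\nu=-\nabla\langle H,\nu\rangle,\\
\Delta\nu=-\operatorname{div}A^\nu-\sum_kA(e_k,A^\nu e_k).
\end{gather*}
The traced Codazzi equation is $\operatorname{div}A^\nu=\nabla\langle H,\nu\rangle-(\cR\nu)^\top$. Hence
$$\Box\nu=\tr(A^\nu A^\xi)\,\xi+\tr(A^\nu A^\eta)\,\eta-(\cR\nu)^\top .$$
Both formulas now follow from the product rule.
\end{proof}

\begin{lemma}\label{keylemma}
Assume \textnormal{(A)}. Wherever $\lambda\mu<1$,
\begin{equation}\label{key}
\Box u\ge(|A|^2+\cQ)\,u.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $u^2=q(\tau,\tau)$ and using \eqref{rcs}, we get
$$u\,\Box u=q(\tau,\Box\tau)+\sum_k\Big(\frac{q(\tau,D_{e_k}\tau)^2}{u^2}-q(D_{e_k}\tau,D_{e_k}\tau)\Big)\ge q(\tau,\Box\tau).$$
By \eqref{table}, the sum in \eqref{boxtau} is $q$-orthogonal to $\tau$. With \eqref{curv} this leaves
\begin{align*}
q(\tau,\Box\tau)&=|A|^2u^2-s_1c_1\langle\cR\xi,e_1\rangle-s_2c_2\langle\cR\eta,e_2\rangle\\
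&=|A|^2u^2+s_1^2c_1^2(R_1-s_2^2\sigma)+s_2^2c_2^2(R_2-s_1^2\sigma)\\
&=(|A|^2+\cQ)\,u^2+s_1^2s_2^2\cB.
\end{align*}
The last step uses $c_1^2=u^2+s_2^2$, $c_2^2=u^2+s_1^2$ and $c_1^2+c_2^2=u^2+1$. Since $\cB\ge0$, the lemma follows.
\end{proof}

For the rest of this section, $f_t$, $t\in[0,T)$, is the maximal solution of \eqref{mcf} under the hypotheses of Theorem \ref{main}. Let $\delta>0$ be the minimum of $u$ at $t=0$, and let $R_0$ be the minimum of $\Ric_M$ on unit vectors.

\begin{lemma}\label{lower}
Each $f_t$ is strictly area decreasing, and $u\ge\delta e^{\min\{R_0,0\}t}$. If $R_0>0$, then also $1-u\le e^{-R_0\delta t/2}$.
\end{lemma}

\begin{proof}
As long as $\lambda\mu<1$, we have $s_1^2+s_2^2=1-u^2\le1$. Hence $2s_1^2s_2^2\le\frac12(1-u^2)$ and
$$\tfrac12(1-u^2)\le s_1^2c_2^2+s_2^2c_1^2\le1.$$
So $\cQ\ge\min\{R_0,0\}$ by \eqref{Q}. The maximum principle applied to \eqref{key} gives the lower bound for $u$, and this bound prevents $q(\tau,\tau)$ from reaching zero on $[0,T)$. If $R_0>0$, then $\cQ\ge\frac12R_0(1-u)$. Thus $\Box(1-u)\le-\frac12R_0\delta(1-u)$, which gives the second estimate.
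\end{proof}

\subsection{The estimate for the mean curvature}
The next lemma is used only for the first assertion of Theorem \ref{main}(c). The quotient and the vector $W$ are taken from \cite[Section 4.2]{ASS}.

\begin{lemma}\label{mean}
If \textnormal{(C)} also holds, then $\max_M|H|/u$ is non-increasing in time.
\end{lemma}

\begin{proof}
Where $H\ne0$, write $\nu=H/|H|=a\xi+b\eta$. The standard equation \cite[Corollary 3.8]{Sm}
$$\Box|H|^2=-2|\nabla^\perp H|^2+2|A^H|^2+2\langle\cR H,H\rangle$$
and Kato's inequality give $\Box|H|\le(|A|^2+\langle\cR\nu,\nu\rangle)|H|$. Put
$$X=as_1\alpha_1+bs_2\alpha_2,\qquad W=bs_1\alpha_1-as_2\alpha_2.$$
Then $\nu=-X+ac_1\beta_1+bc_2\beta_2$, and \eqref{curv} and (C) yield
\begin{align*}
\langle\cR\nu,\nu\rangle&=\Ric_M(X,X)+\sigma_N|W|^2-s_1^2s_2^2\sigma\\
&\le\Ric_M(X,X)+\Ric_M(W,W)-s_1^2s_2^2\sigma=\cQ.
\end{align*}
By \eqref{key}, the quotient $h=|H|/u$ therefore satisfies $\Box h\le2\langle\nabla\log u,\nabla h\rangle$ wherever it is positive. The maximum principle completes the proof.
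\end{proof}

\section{A barrier lemma and a Liouville lemma}

A function is \emph{convex} on an open set if it is convex along every geodesic segment in that set. We need the following variant of the barrier theorem of \cite{ASS}, in which the barrier is only $C^1$.

\begin{lemma}[Barrier lemma]\label{barrier}
Let $M$ be compact and let $\phi:M\times N\to\R$ be continuous. Suppose that $\phi$ is $C^1$ and convex on $U=\{\phi<c\}$. If a mean curvature flow $F_t:M\to M\times N$ lies in $U$ at time $t_0$, then it lies in $U$ at all later times.
\end{lemma}

\begin{proof}
Suppose that the flow lies in $U$ during $[t_0,t_1]$, and let $\varepsilon>0$. Assume that $\phi\circ F-\varepsilon t$ attains its maximum over $M\times[t_0,t_1]$ at a point $(x,t)$ with $t>t_0$. Near $z=F(x,t)$ define $l(\exp_zZ)=\phi(z)+d\phi_z(Z)$. By convexity $l\le\phi$, with equality at $z$. So $l\circ F-\varepsilon t$ also has a local maximum at $(x,t)$, and $\Box(l\circ F)\ge\varepsilon$ there. On the other hand, $\Box(l\circ F)=-\sum_kD^2l(e_k,e_k)=0$ at that point, a contradiction. Letting $\varepsilon\to0$, we obtain $\phi\circ F\le\max\phi\circ F_{t_0}<c$ on $[t_0,t_1]$. By continuity, the flow never leaves $U$.
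\end{proof}

\begin{remark}\label{convex}
Our barriers come from standard properties of the distance $d$ of a complete surface $N$ of bounded geometry.
\begin{enumerate}[(a)]
\item By Hessian comparison there is $r_0\in(0,\operatorname{inj}N)$ such that $d(y,\cdot)^2$ is smooth and convex on the ball $B(y,r_0)$, for every $y\in N$.
\item If $\sigma_N\le0$, then $d^2$ is smooth and convex on $\{d<r_0\}\subset N\times N$.
\item If $\sigma_N\le0$ and $\mathscr C\ne\emptyset$ is totally convex, then $d(\cdot,\mathscr C)^2$ is $C^1$ and convex on $N$.
\end{enumerate}
For (b) and (c), pass to the universal cover, where the preimage of $\mathscr C$ is convex. On a Hadamard manifold the squared distance is smooth and jointly convex, and the squared distance to a closed convex set is $C^1$ and convex; see \cite{BO}.
\end{remark}

The next lemma must allow $\lambda\mu=1$, because Theorem \ref{main}(c) does not assume that $\lambda\mu$ stays away from $1$.

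\begin{lemma}[Liouville lemma]\label{liouville}
Let $f:\R^m\times(-\infty,0]\to\R^2$ be a smooth solution of \eqref{mcf} for the euclidean metrics. Suppose that $\lambda\mu\le1$ and that $D^kf$ is bounded for each $k\ge1$. Then $D^2f\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bounded subsolution.} The function $w=\log\sqrt{\det g}=-\log(c_1c_2)$ is non-negative and bounded. Locally $e^{-w}=\langle\tau,\beta_1\wedge\beta_2\rangle$, and $\beta_1\wedge\beta_2$ is now a constant bivector. Pairing it with \eqref{dtau} and \eqref{boxtau} gives $\nabla_{e_k}w=\lambda A^\xi_{1k}+\mu A^\eta_{2k}$ and
\begin{align*}
-\Box w&=|A|^2-2\lambda\mu\sum_k\big(A^\xi_{1k}A^\eta_{2k}-A^\xi_{2k}A^\eta_{1k}\big)+|\nabla w|^2\\
&\ge|A|^2+2\lambda\mu\sum_kA^\xi_{2k}A^\eta_{1k}.
\end{align*}
No entry is repeated in the last sum. Each product contains an off-diagonal entry, which is counted twice in $|A|^2$. The inequality $2|ab|\le(2a^2+b^2)/\sqrt2$ thus gives $2\sum_k|A^\xi_{2k}A^\eta_{1k}|\le|A|^2/\sqrt2$, and so
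\begin{equation}\label{sub}
\Box w\le-\tfrac14|A|^2.
\end{equation}

\emph{Step 2: monotonicity.} We may assume $f(0,0)=0$. Let $\varGamma_t$ be the graph at time $t<0$, and put $\rho(z,t)=(-4\pi t)^{-m/2}e^{|z|^2/4t}$ for $z\in\R^{m+2}$. Huisken's identity \cite{Hu,EH}, which holds in any codimension, is
\begin{equation}\label{huisken}
\frac d{dt}\int_{\varGamma_t}\varphi\rho=\int_{\varGamma_t}\Big(\Box\varphi-\Big|H-\frac{z^\perp}{2t}\Big|^2\varphi\Big)\rho.
\end{equation}
We use it for $\varphi=1$ and $\varphi=w$. The derivative bounds and the decay of $\rho$ justify the underlying integration by parts.

The maps $h_r(x)=r^{-1}f(rx,-r^2)$, $r>0$, are uniformly Lipschitz, and
$$\Theta(r):=\int_{\varGamma_{-r^2}}\rho=(4\pi)^{-m/2}\int_{\R^m}e^{-(|x|^2+|h_r|^2)/4}\sqrt{\det(I+Dh_r^TDh_r)}\,dx.$$
The last integrand is at most $Ce^{-|x|^2/4}$. So $\Theta$ is bounded, and dominated convergence applies to it. For an affine map in place of $h_r$, the right-hand side equals $e^{-p^2/4}\le1$, where $p$ is the distance from its graph to the origin. As $r\to0$, the maps $h_r$ converge in $C^1_{\mathrm{loc}}$ to the linear map $Df(0,0)$, so $\Theta(r)\to1$. By \eqref{huisken}, $\Theta$ is non-decreasing in $r$. Hence $\Theta\ge1$.

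\emph{Step 3: the limit $r\to\infty$.} The integral $\int_{\varGamma_t}w\rho$ is bounded. By \eqref{sub} and \eqref{huisken},
$$\int_{-\infty}^0\int_{\varGamma_t}|A|^2\rho\;dt<\infty.$$
Since $1/|t|$ is not integrable at $-\infty$, there are times $t_j=-r_j^2\to-\infty$ with $|t_j|\int_{\varGamma_{t_j}}|A|^2\rho\to0$. By scaling and \eqref{compare},
$$\int_{\R^m}|D^2h_{r_j}|^2\,e^{-(|x|^2+|h_{r_j}|^2)/4}\,dx\to0.$$
The values $h_{r_j}(0)$ are bounded, since otherwise $\Theta(r_j)\to0$ along a subsequence. Therefore $D^2h_{r_j}\to0$ in $L^2_{\mathrm{loc}}$. By the Arzel\`a--Ascoli theorem and the Poincar\'e inequality, a subsequence of $h_{r_j}$ converges locally uniformly to an affine map, with gradients converging almost everywhere. It follows that $\lim_{r\to\infty}\Theta(r)\le1$, and so $\Theta\equiv1$.

Now \eqref{huisken} gives $2tH=z^\perp$ for all $t<0$. Since $H=(0,\partial_tf)^\perp$ and $z^\perp=(0,f-Df\cdot x)^\perp$, this means
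$$2t\,\partial_tf+Df\cdot x-f=0.$$
Thus $r^{-1}f(rx,r^2t)$ does not depend on $r$. Letting $r\to0$, we find $f(x,t)=Df(0,0)\,x$.
\end{proof}

\begin{remark}
Qiu and Xin \cite{QX} state such a result for $\sup\lambda\mu<1$, by way of a pointwise curvature estimate. We do not use it. The strict bound would not cover Theorem \ref{main}(c), and we could not reconcile the choices of the constants $k$ and $\varepsilon$ in the proof of Theorem 4.1 of their arXiv version.
\end{remark}

\section{Proofs of the theorems}\label{proofs}

All bounds for higher derivatives come from the following statement, which needs none of the conditions (A), (B), (C).

\begin{proposition}\label{regularity}
Let $M$ be compact and let $N$ be a complete surface of bounded geometry. Let $f$ be a smooth solution of \eqref{mcf} on $M\times[0,T)$, $T\le\infty$, with $\lambda\mu\le1$ and $|df|$ bounded. Then $|D^kf|$ is bounded for every $k\ge1$.
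\end{proposition}

\begin{proof}
In normal coordinates on $M$ and $N$, the components of $f$ satisfy
$$\partial_tf^a-g^{ij}(x,f,\partial f)\,\partial_{ij}f^a=b^a(x,f,\partial f),\qquad a=1,2.$$
By bounded geometry and the bound for $|df|$, the charts have uniform size, the equations are uniformly parabolic, and the functions $g^{ij}$ and $b^a$ have uniformly bounded derivatives of each order.

Suppose that $|D^2f|$ is bounded on a backward parabolic cylinder. Then so is $|\partial_tf|$, and a smaller cylinder of controlled size is mapped into a single chart. There $\partial f$ is Lipschitz in $x$ and, by interpolation, $\frac12$-H\"older in $t$. The interior Schauder estimates for scalar linear equations \cite[Chapter IV]{Li}, applied to each $f^a$ and then to its derivatives, bound all derivatives of $f$ on a still smaller cylinder. As $f$ is smooth up to $t=0$, it therefore suffices to bound $|D^2f|$.

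If this fails, there are points $(x_j,t_j)$ with $t_j\to T$ and
$$a_j:=|D^2f|(x_j,t_j)=\max_{M\times[0,t_j]}|D^2f|\to\infty.$$
In normal coordinates centred at $x_j$ and $f(x_j,t_j)$, put
$$\hat f_j(x,t)=a_j\,f\big(x/a_j,\;t_j+t/a_j^2\big),\qquad t\le0.$$
These maps solve \eqref{mcf} for the metrics $a_j^2g_M$ and $a_j^2g_N$, which converge smoothly to the euclidean metrics in the rescaled coordinates. The singular values are unchanged. The Hessians have norm at most $1$, with equality at $(0,0)$, and so the time derivatives are uniformly bounded. In particular, $\hat f_j$ is defined on any given compact subset of $\R^m\times(-\infty,0]$ for large $j$.

The Schauder estimates above hold with constants independent of $j$ and of the point. Hence a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution that satisfies the hypotheses of Lemma \ref{liouville}. Its Hessian has norm $1$ at $(0,0)$, which is a contradiction.
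\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{minimal}}]
A minimal map is a stationary solution of \eqref{mcf}. By (A), (B) and \eqref{Q} we have $\cQ\ge0$, so Lemma \ref{keylemma} gives
$$-\Delta u\ge(|A|^2+\cQ)\,u\ge0.$$
Since $M$ is compact, $u$ is constant. Hence $A=0$ and $\cQ=0$. By \eqref{compare}, $df$ is parallel. So the singular values are constant, and $\ker df$ and its orthogonal complement are parallel distributions on $(M,g_M)$. By de Rham's theorem, the universal cover of $M$ is a Riemannian product $L\times K$ with $K$ tangent to $\ker df$. The lift of $f$ depends only on the factor $L$.

Suppose that the rank is one. Then $L=\R$, and the lift is a geodesic $\gamma:\R\to N$ of speed $\lambda$. Deck transformations act on $\R$ by isometries that leave $\gamma$ invariant. None acts as a reflection, because $\gamma'\ne0$. Some act non-trivially, because $M$ is compact. Thus $\gamma$ is periodic, with least period $\ell$, say. The projection to $L$ descends to a Riemannian submersion $\pi:M\to\R/\ell\mathbb Z$ with $f=\gamma\circ\pi$.

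Suppose that the rank is two. Then $\cQ=0$ gives $R_1=R_2=\cB=0$. The Gauss curvature of $L$ is $\sigma_M=R_1=0$, and hence $\sigma_N\circ f=-\cB=0$. The image of the submersion $f$ is open and compact, so it equals $N$. Thus $N$ is compact and flat, that is, a torus or a Klein bottle. If $\lambda=\mu$, then $\lambda^{-1}df$ is an isometry on $(\ker df)^\perp$.

In both cases $L$ is flat and $\ker d\pi=\ker df$. The product structure shows that the leaves tangent to $L$ are complete, flat and totally geodesic, and that their tangent spaces lie in the kernel of $\Ric_M$. It also shows that the fibres of $\pi$, which are compact, are totally geodesic with non-negative Ricci curvature. Horizontal lifts of a path in the base change only the $L$-coordinate, so they define isometries between fibres. Finally, the circle, the torus and the Klein bottle carry nowhere vanishing vector fields. The horizontal lift of such a field has no zeros, and $\chi(M)=0$ by the Poincar\'e--Hopf theorem.
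\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(a) By Lemma \ref{lower}, the maps $f_t$ are strictly area decreasing on $[0,T)$. Suppose that $T<\infty$. Then $u$ has a positive lower bound, so $|df|$ is bounded by \eqref{control}. By Proposition \ref{regularity} and \eqref{mcf}, all derivatives of $f$ in space and time are bounded. As $N$ is complete, $f_t$ converges smoothly when $t\to T$. Short-time existence then extends the solution, contrary to the maximality of $T$.

\smallskip
(b) Under (B), Lemma \ref{lower} gives $u\ge\delta$ for all time. Apply \eqref{control}.

\smallskip
(c) The first assertion follows from Lemma \ref{mean} and $u\le1$. The second is Proposition \ref{regularity}.

\smallskip
(d)(1) Combine (b) with Proposition \ref{regularity}.

\smallskip
(d)(2) In case (i), Lemma \ref{lower} and \eqref{control} show that $|df_t|\to0$ uniformly. So some image $f_{t_0}(M)$ lies in a ball $B(y,r_0)$. By Remark \ref{convex}(a) and Lemma \ref{barrier}, all later images lie in the same ball. Case (ii) is trivial. In case (v), apply Lemma \ref{barrier} to $\phi(x,y)=\psi(y)$. In case (iv), do the same with $\psi=d(\cdot,\mathscr C)^2$ and a large $c$. This function is admissible by Remark \ref{convex}(c), and its sublevel sets are relatively compact. Case (iii) is case (iv) with $\mathscr C$ a point.

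\smallskip
(d)(3) The volume of the graph has derivative $-\int|H|^2$, so $\int|H|^2\to0$ along some sequence $t_n\to\infty$. By (1) and the $C^0$-bound, we may assume that $f_{t_n}$ converges smoothly to a map $f_\infty$. This map is minimal, and it is strictly area decreasing by (b). So Theorem \ref{minimal} applies to it. In particular, $f_\infty$ is constant if $\Ric_M>0$ at some point.

We claim that
$$\phi(x,y)=d\big(f_\infty(x),y\big)^2$$
is smooth and convex on $\{\phi<r_0^2\}\subset M\times N$. If $f_\infty$ is constant, this is Remark \ref{convex}(a). Otherwise $\Ric_M$ has a kernel, and (C) forces $\sigma_N\le0$. Since $f_\infty$ is totally geodesic, the map $(x,y)\mapsto(f_\infty(x),y)$ sends geodesics of $M\times N$ to geodesics of $N\times N$. The claim then follows from Remark \ref{convex}(b).

Let $0<\varepsilon<r_0$. For some $n$, the graph of $f_{t_n}$ lies in $\{\phi<\varepsilon^2\}$. By Lemma \ref{barrier}, so does the graph of $f_t$ for every $t\ge t_n$. Hence $f_t\to f_\infty$ uniformly as $t\to\infty$. By (1) and the Arzel\`a--Ascoli theorem, the convergence is smooth.
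\end{proof}

\end{document}
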